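# Fourier matrices of square-free order can have zero principal minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragea and Lee, and independently Cabrelli, Molter and Negreira, conjectured that every principal minor of the $N\times N$ Fourier matrix is nonzero when $N$ is square-free. We disprove this conjecture. It fails for $N=2310$ and for the odd number $N=139035$, and both counterexamples can be checked by hand. We also show that it fails whenever, for some $y\ge7$, the number $N$ has at least $300\log y$ prime factors $p\le y$ with $p\equiv7\pmod 8$. Hence there are infinitely many pairwise coprime counterexamples. The proofs use quadratic Gauss sums to reduce the question to a multi-affine equation in rational parameters.

## 1. Introduction

Let $\mathbb Z_N=\mathbb Z/N\mathbb Z$ and let $\mathcal F_N=(e^{2\pi i x\xi/N})_{x,\xi\in\mathbb Z_N}$ be the Fourier matrix. For $A\subseteq\mathbb Z_N$, write $\mathcal F_N[A]$ for the submatrix whose rows and columns are both indexed by $A$.

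Chebotarëv's theorem says that all minors of $\mathcal F_N$ are nonzero when $N$ is prime (see [13]). If $p^2\mid N$, then $\mathcal F_N[\{0,N/p\}]$ is singular. The following extension of Chebotarëv's theorem was proposed by Caragea and Lee [2] and by Cabrelli, Molter and Negreira [1], in connection with Riesz bases. It is Conjecture 1.2 of [3].

> **Conjecture.** If $N$ is square-free, then $\det\mathcal F_N[A]\neq0$ for every $A\subseteq\mathbb Z_N$.

Equivalently, no nonzero function on $\mathbb Z_N$ has support disjoint from that of its Fourier transform.

### Previous results

All earlier results known to us support the conjecture. In this list $N$ is square-free and $p,q$ are primes.

- Caragea and Lee [2] proved it for minors of orders 2 and 3.
- Loukaki [11], Emmrich and Kunis [5], and Zhou [17] obtained cases of $N=pq$ in which one prime is large in terms of the other.
- Caragea, Lee, Malikiosis and Pfander [3] proved it for $N=2p,3p,5p,6p,7p$. They also proved it for $N=p_1\cdots p_k$ when $p_{j+1}>(P_j/2)^{P_j\varphi(P_j)/4}$ for all $j<k$, where $P_j=p_1\cdots p_j$.
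- In August 2026, Gu, Zhou and Wang [6] proved it for $N=70$ and $N=143$. Wang and Zhang [15] proved it for $N=10p$ with $p\ne11$.

### New results

Let $Q_m=\{x\in\mathbb Z_m:\left(\frac xm\right)=1\}$, where $m$ is odd and $\left(\frac{\cdot}{m}\right)$ is the Jacobi symbol. Thus $Q_7=\{1,2,4\}$ and $Q_{11}=\{1,3,4,5,9\}$.

**Theorem 1.** *The conjecture is false. Let $N=2310=2\cdot3\cdot5\cdot7\cdot11$, and let $A$ consist of all $x\in\mathbb Z_N$ that satisfy at least one of the following conditions:*

1. *$30\mid x$, $\;x\bmod7\in Q_7$ and $x\bmod 11\in Q_{11}$;*
2. *$\gcd(x,10)=1$ and $x\bmod 11\notin Q_{11}$;*
3. *$\gcd(x,15)=1$;*
4. *$3\nmid x$ and $x\bmod 7\notin Q_7$.*

*Then $|A|=1591$ and $\det\mathcal F_{2310}[A]=0$.*

*The conjecture also fails for $N=139035=3\cdot5\cdot13\cdot23\cdot31$, and for every square-free multiple of either number.*

In particular, it fails for a set of integers of positive lower density. The next theorem shows that the failure does not depend on small primes or on numerical coincidences. Logarithms are natural.

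**Theorem 2.** *Let $y\geq7$ and let $N$ be square-free. Suppose that $N$ has at least $300\log y$ pairwise coprime divisors $m\le y$ with $m\equiv7\pmod8$. Then $\mathcal F_N$ has a zero principal minor.*

The prime number theorem for the progression $7\bmod 8$ immediately gives the following.

**Corollary 3.** *Fix $0<\varepsilon<1$. For every sufficiently large $y$, there is a square-free counterexample all of whose prime factors lie in $[(1-\varepsilon)y,y]$. In particular, there are infinitely many pairwise coprime counterexamples.*

So the conjecture cannot be repaired by excluding finitely many primes, or the multiples of finitely many integers greater than 1. Also, the theorem of [3] on products $p_1\cdots p_k$ becomes false if its growth condition is replaced by any fixed lower bound on the primes.

### Method

We take the use of Gauss sums from Vsemirnov's evaluation of Chapman's "evil determinant" [14]. There, the Gauss sum evaluation of the Fourier transform of the Legendre symbol leads to a factorization of the form $VDUDV$. This turns a large arithmetic determinant into a special value of a determinant with free parameters, which can be evaluated in closed form.

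Here, Gauss sums compress $\mathcal F_N$ to a tensor product of $2\times2$ matrices with rational parameters $\rho_i$. Suitable principal minors of that product factor explicitly, and we make one factor vanish. The role played by Cauchy's determinant in [14] is played here by the semilattice determinant of Lindström [10] and Wilf [16]; see Remark 7. Vanishing factors of this kind also account for the failure of the Bourque–Ligh conjecture on LCM matrices [7, 9]. In the proofs we write down the resulting kernel vector directly.

## 2. Blocks

**Definition.** Let $m>1$ and $\rho>0$. A nonempty set $B\subseteq\mathbb Z_m$ is a *block with parameter $\rho$* if the following holds for every primitive $m$-th root of unity $\omega$. The sum $\sum_{x\in B}\omega^{x\xi}$ takes the same value $\eta$ for all $\xi\in B$, and $|\eta|^2=\rho m$.

**Lemma 4.**

(a) *The set $\{0\}\subseteq\mathbb Z_m$ is a block with parameter $1/m$.*

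(b) *If $m\equiv3\pmod4$ is square-free, then $Q_m$ is a block with parameter $(m+1)/(4m)$.*

*Proof.* Part (a) is clear. For (b), the set $Q_m$ is a multiplicative group, so $\sum_{x\in Q_m}\omega^{x\xi}$ does not depend on $\xi\in Q_m$.

Put $\chi=\left(\frac{\cdot}{m}\right)$, so that $1_{Q_m}=(\chi^2+\chi)/2$. The sum of the primitive $m$-th roots of unity is $\sum_x\chi(x)^2\omega^x=\mu(m)=\pm1$. Since $\chi$ is a primitive, real, odd character, its Gauss sum is $\sum_x\chi(x)\omega^x=\pm i\sqrt m$; see [12, Chapter 9]. Hence $\eta=(\pm1\pm i\sqrt m)/2$ and $|\eta|^2=(m+1)/4$. ∎

Given a primitive $m$-th root of unity $\omega$, write $\widehat g(\xi)=\sum_{x\in\mathbb Z_m}g(x)\omega^{x\xi}$.

**Lemma 5.** *Let $B\subseteq\mathbb Z_m$ be a block with parameter $\rho$. Put*
$$v(x)=\frac1m\sum_{\xi\in B}\omega^{-x\xi},\qquad w=-v\cdot1_{\mathbb Z_m\setminus B}.$$
*Then $\widehat v=1_B$, the function $v$ has no zero on $B$, and $\widehat w(\xi)=\rho-1$ for all $\xi\in B$.*

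*Proof.* Fourier inversion gives $\widehat v=1_B$. By the definition of a block, $v=\bar\eta/m\ne0$ on $B$. Therefore $w=(\bar\eta/m)1_B-v$. For $\xi\in B$ we get $\widehat w(\xi)=\bar\eta\eta/m-1=\rho-1$. ∎

## 3. A criterion for a zero principal minor

A *complex* on $[k]=\{1,\dots,k\}$ is a family of subsets of $[k]$ that contains $\varnothing$ and is closed under taking subsets.

**Proposition 6.** *Let $M=m_1\cdots m_k$, where the $m_i>1$ are pairwise coprime. Let $B_i\subseteq\mathbb Z_{m_i}$ be a block with parameter $\rho_i$, and let $\Delta$ be a complex on $[k]$. For $x\in\mathbb Z_M$ put*
$$S(x)=\{i\in[k]:x\bmod m_i\notin B_i\}.$$
*Define*
$$A=\{x\in\mathbb Z_M:S(x)=\varnothing\ \text{ or }\ S(x)\notin\Delta\},\qquad Z(\Delta)=\sum_{\sigma\in\Delta}\prod_{i\in\sigma}(\rho_i-1).$$
*If $Z(\Delta)=0$, then $\det\mathcal F_M[A]=0$, and $\mathcal F_N$ has a zero principal minor for every square-free multiple $N$ of $M$.*

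*Proof.* Let $\omega$ be any primitive $M$-th root of unity. Write $\omega=\omega_1\cdots\omega_k$, where $\omega_i$ is a primitive $m_i$-th root of unity. We regard functions on $\mathbb Z_{m_i}$ as functions on $\mathbb Z_M$. By the Chinese remainder theorem, the transform of a product $\prod_i g_i$ with respect to $\omega$ is $\prod_i\widehat{g_i}$, where $\widehat{g_i}$ is computed on $\mathbb Z_{m_i}$ with respect to $\omega_i$.

Let $v_i,w_i$ be the functions of Lemma 5 for $B_i$ and $\omega_i$, and set
$$f=\sum_{\sigma\in\Delta}\ \prod_{i\in\sigma}w_i\prod_{i\notin\sigma}v_i .$$

*The function $f$ is nonzero and supported in $A$.* By the definition of $w_i$,
$$f(x)=\prod_{i=1}^kv_i(x)\cdot\sum_{\substack{\sigma\in\Delta\\ \sigma\subseteq S(x)}}(-1)^{|\sigma|}.$$
If $x\notin A$, then $S(x)$ is a nonempty member of $\Delta$. The last sum then runs over all subsets of $S(x)$, so it is zero. On the other hand, there exists $x$ with $S(x)=\varnothing$, and for such $x$ we have $f(x)=\prod_iv_i(x)\neq0$.

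*The function $\widehat f$ vanishes on $A$.* By Lemma 5,
$$\widehat f(\xi)=\sum_{\sigma\in\Delta}\ \prod_{i\in\sigma}\widehat{w_i}(\xi)\prod_{i\notin\sigma}1_{B_i}(\xi).$$
The term indexed by $\sigma$ is zero unless $S(\xi)\subseteq\sigma$. So if $S(\xi)\notin\Delta$, every term is zero. If $S(\xi)=\varnothing$, then $\widehat{w_i}(\xi)=\rho_i-1$ for all $i$, and $\widehat f(\xi)=Z(\Delta)=0$.

Thus $f|_A$ is a nonzero kernel vector of $(\omega^{x\xi})_{x,\xi\in A}$. Taking $\omega=e^{2\pi i/M}$ proves the first assertion.

The passage to multiples is known (see [15, §7]). If $N=dM$ is square-free, then $\gcd(d,M)=1$, so $\omega=e^{2\pi id/M}$ is a primitive $M$-th root of unity. For this $\omega$, the singular matrix above is $\mathcal F_N[dA]$. ∎

**Remark 7 (the parametric determinant).** This remark explains where $Z(\Delta)$ comes from; it is not used later. Let $V$ be the $M\times2^k$ matrix whose column $S\subseteq[k]$ is the function $1_{\{x:S(x)=S\}}\prod_i v_i$. Lemma 5 and the symmetry of the Fourier matrix give
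$$V^{\mathsf T}\mathcal F_MV=\kappa\,U,\qquad U=\bigotimes_{i=1}^k\begin{pmatrix}\rho_i&1-\rho_i\\1-\rho_i&\rho_i-1\end{pmatrix},\qquad\kappa=\prod_{i=1}^k\frac{|B_i|\bar\eta_i}{m_i}.$$
Put $z_\sigma=\prod_{i\in\sigma}(\rho_i-1)$. Then $U_{S,S'}=(-1)^{|S|+|S'|}\sum_{\sigma\supseteq S\cup S'}z_\sigma$.

Restrict the indices to $\varnothing$ and the sets outside $\Delta$. The resulting principal submatrix of $U$ equals $CDC^{\mathsf T}$. Here $C_{S,\sigma}=(-1)^{|S|}1_{S\subseteq\sigma}$ is triangular, and $D$ is diagonal with $D_\varnothing=Z(\Delta)$ and $D_\sigma=z_\sigma$ for $\sigma\notin\Delta$. Its determinant is therefore $Z(\Delta)\prod_{\sigma\notin\Delta}z_\sigma$.

## 4. Proof of Theorem 1

Let $\Delta$ consist of the subsets of $[5]$ that contain none of
$$\{1,2,3\},\qquad\{3,5\},\qquad\{4,5\}.$$
Its members not containing $5$ are the subsets of $\{1,2,3,4\}$ that do not contain $\{1,2,3\}$. Its members containing $5$ are the sets $\{5\}\cup\tau$ with $\tau\subseteq\{1,2\}$. Since $\sum_{\sigma\subseteq J}\prod_{i\in\sigma}(\rho_i-1)=\prod_{i\in J}\rho_i$, we obtain
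$$Z(\Delta)=\rho_4\bigl(\rho_1\rho_2\rho_3+(1-\rho_1)(1-\rho_2)(1-\rho_3)\bigr)-(1-\rho_5)\rho_1\rho_2.\tag{1}$$

For $N=2310$, take the following blocks from Lemma 4.

| $i$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $m_i$ | $2$ | $11$ | $5$ | $7$ | $3$ |
| $B_i$ | $\{0\}$ | $Q_{11}$ | $\{0\}$ | $Q_7$ | $\{0\}$ |
| $\rho_i$ | $1/2$ | $3/11$ | $1/5$ | $2/7$ | $1/3$ |

By (1),
$$Z(\Delta)=\frac27\Bigl(\frac3{110}+\frac{32}{110}\Bigr)-\frac23\cdot\frac3{22}=\frac1{11}-\frac1{11}=0.$$

Condition 1 of the theorem says that $S(x)=\varnothing$. Conditions 2, 3 and 4 say that $S(x)$ contains $\{1,2,3\}$, $\{3,5\}$ and $\{4,5\}$, respectively. So $A$ is the set in Proposition 6, and $\det\mathcal F_{2310}[A]=0$.

Among the multiples of 3, condition 1 holds for $3\cdot5=15$ residues and condition 2 for $4\cdot7\cdot6=168$ others. Among the remaining $1540$ residues, exactly $2\cdot2\cdot3\cdot11=132$ lie outside $A$, namely those with $5\mid x$ and $x\bmod7\in Q_7$. Hence $|A|=15+168+1408=1591$.

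For $N=139035$, take the following blocks.

| $i$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| $m_i$ | $5$ | $23$ | $31$ | $13$ | $3$ |
| $B_i$ | $\{0\}$ | $Q_{23}$ | $Q_{31}$ | $\{0\}$ | $\{0\}$ |
| $\rho_i$ | $1/5$ | $6/23$ | $8/31$ | $1/13$ | $1/3$ |

Since $48+1564=4\cdot13\cdot31$ and $3565=115\cdot31$, formula (1) gives
$$Z(\Delta)=\frac1{13}\cdot\frac{48+1564}{3565}-\frac23\cdot\frac6{115}=\frac4{115}-\frac4{115}=0.$$
Proposition 6 now gives the remaining assertions. ∎

**Remark 8.** The Gauss sums are essential to this construction. Suppose $M$ is square-free and every block is either $\{0\}$ or $Q_m$ with $m\equiv3\pmod8$. Then $\rho_i-1$ has positive 2-adic valuation for odd $m_i$. It has valuation $-1$ for the even $m_i$, if there is one. So $Z(\Delta)$ has a unique term of least valuation and cannot vanish. This explains the residue class $7\bmod8$ in Theorem 2.

## 5. Proof of Theorem 2

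We turn the equation $Z(\Delta)=0$ into a subset-sum problem and solve it by the circle method. This use of the circle method is in the spirit of work on unit fractions such as [4].

Put
$$r=\lceil8\log y\rceil,\qquad k=32r\le300\log y.$$
Choose $k$ of the given divisors, $m_1,\dots,m_k$, and let $M$ be their product, so that $M\mid N$. The given divisors are distinct, so $y\geq300$ and $y\ge k$. Partition $[k]$ into sets $I_1,I_2$ of size $16r$. By Proposition 6, it suffices to find blocks and a complex with $Z(\Delta)=0$.

### Step 1. Choosing the blocks

For each $i$ we take $B_i=\{0\}$ or $B_i=Q_{m_i}$. Write
$$u_i=1-\rho_i=\frac{a_i}{m_i},\qquad\text{where}\quad a_i=m_i-1\quad\text{or}\quad a_i=\frac{3m_i-1}4,$$
respectively. In both cases $\gcd(a_i,m_i)=1$ and $5/7\le u_i<1$.

The two possible values of $a_i$ are coprime. Indeed, $4\cdot\frac{3m_i-1}4-3(m_i-1)=2$, and $(3m_i-1)/4$ is odd because $m_i\equiv7\pmod 8$.

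We claim that the blocks can be chosen so that
$$\#\{i\in I_\nu:\ell\nmid a_i\}\geq4r\qquad\text{for every prime }\ell\text{ and for }\nu=1,2.\tag2$$

Choose them independently and uniformly at random. For fixed $\ell$, the events $\ell\nmid a_i$ are independent and each has probability at least $1/2$. Hoeffding's inequality [8] says that a sum of $n$ independent $\{0,1\}$-valued variables falls at least $t$ below its mean with probability at most $e^{-2t^2/n}$. So (2) fails for a given pair $(\ell,\nu)$ with probability at most $e^{-2r}$. It can fail only if $\ell\le y$, and $2ye^{-2r}<1$. This proves the claim. Fix such a choice.

Let $\mathcal X_\nu$ be the family of $r$-element subsets of $I_\nu$. For $X\in\mathcal X_\nu$ put
$$n(X)=\prod_{i\in X}a_i\prod_{i\in I_\nu\setminus X}m_i.$$
Then
$$\#\{X\in\mathcal X_\nu:\ell\nmid n(X)\}\ge4^{r-1}\qquad\text{for every prime }\ell.\tag3$$

To see this, note that $\ell$ divides $m_i$ for at most one $i\in I_\nu$, and that $\ell\nmid a_i$ for such an $i$. By (2), we can choose a set $J\subseteq I_\nu$ of $4r$ indices with $\ell\nmid a_i$, and an element $i_0\in J$ which is this exceptional index if it exists. Every $X\in\mathcal X_\nu$ with $i_0\in X\subseteq J$ has $\ell\nmid n(X)$. There are $\binom{4r-1}{r-1}=\frac14\binom{4r}r\ge4^{r-1}$ such sets.

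Finally, let
$$\mathcal P=\{X\cup Y:X\in\mathcal X_1,\ Y\in\mathcal X_2\},\qquad L=|\mathcal P|=\binom{16r}r^2.$$
For $\sigma=X\cup Y\in\mathcal P$, define the positive integer
$$n_\sigma=n(X)n(Y)=M\prod_{i\in\sigma}u_i.$$
Since $(5/7)^2>1/2$ and $\binom{16r}{r}\ge16^r$, we have
$$2^{-r}M\le n_\sigma\le M,\qquad256^r\le L\le2^k.\tag4$$

### Step 2. Reduction to a subset sum

Consider the complex
$$\Delta_0=\{\sigma\subseteq[k]:|\sigma\cap I_1|\le r,\ |\sigma\cap I_2|\le r\}.$$
Its maximal members are exactly the sets in $\mathcal P$. The number $T=M\,Z(\Delta_0)$ is an integer. We claim that
$$T=\theta\sum_{\sigma\in\mathcal P}n_\sigma\qquad\text{with}\quad0.8\le\theta\le0.9.\tag5$$

Fix $\nu$, and let $e_j$ be the $j$-th elementary symmetric function of $(u_i)_{i\in I_\nu}$. We have
$$je_j=\sum_{\substack{X\subseteq I_\nu\\|X|=j-1}}\Bigl(\prod_{i\in X}u_i\Bigr)\sum_{i\in I_\nu\setminus X}u_i.$$
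It follows that $e_j\geq15\cdot\frac57\,e_{j-1}\ge10e_{j-1}$ for $1\le j\le r$, and that $e_r\le16e_{r-1}$.

So the alternating sum $e_{r-1}-e_{r-2}+\cdots\pm e_0$ lies between $\frac9{10}e_{r-1}$ and $e_{r-1}$, and hence between $\frac9{160}e_r$ and $\frac1{10}e_r$. Therefore
$$\sum_{j=0}^r(-1)^je_j=(-1)^r\theta_\nu e_r,\qquad\frac9{10}\le\theta_\nu\le\frac{151}{160}.$$
The product of the left sides for $\nu=1,2$ is $Z(\Delta_0)$. The product of the two values of $e_r$ is $M^{-1}\sum_{\sigma\in\mathcal P}n_\sigma$. This proves (5) with $\theta=\theta_1\theta_2$.

For any $\mathcal R\subseteq\mathcal P$, the family $\Delta_0\setminus\mathcal R$ is a complex. Members of $\mathcal P$ have even size, so
$$M\,Z(\Delta_0\setminus\mathcal R)=T-\sum_{\sigma\in\mathcal R}n_\sigma.$$
It remains to find $\mathcal R\subseteq\mathcal P$ with
$$\sum_{\sigma\in\mathcal R}n_\sigma=T.\tag6$$

### Step 3. A Diophantine estimate

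Let $\|t\|$ denote the distance from $t$ to the nearest integer. Put
$$E(\alpha)=\sum_{\sigma\in\mathcal P}\|n_\sigma\alpha\|^2,\qquad\alpha_0=\frac1{6ML^{1/3}}.$$

**Lemma 9.** *If $\alpha_0\le|\alpha|\le1/2$, then $E(\alpha)\geq y^3/72$.*

*Proof.* Define $\delta_\sigma\in(-1/2,1/2]$ by $\delta_\sigma\equiv n_\sigma\alpha\pmod1$. Call $\sigma$ *bad* if $|\delta_\sigma|\ge1/(2y^2)$. If at least $4^{r-1}$ sets are bad, then, since $4^r\ge y^{11}$,
$$E(\alpha)\geq\frac{4^r}{16y^4}\ge\frac{y^7}{16},$$
and we are done. So assume that fewer than $4^{r-1}$ sets are bad.

View $\mathcal P$ as a square array with rows indexed by $\mathcal X_1$ and columns indexed by $\mathcal X_2$. Call a row or column *clean* if it contains no bad set. Fewer than $4^{r-1}$ rows fail to be clean, and likewise for columns. In particular, at least half of the rows and at least half of the columns are clean.

Suppose that $\sigma,\tau\in\mathcal P$ are not bad and that $\tau=(\sigma\setminus\{i\})\cup\{j\}$ with $i\in\sigma$ and $j\notin\sigma$. Then $a_im_jn_\tau=a_jm_in_\sigma$. Hence
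$$a_im_j\delta_\tau-a_jm_i\delta_\sigma$$
is an integer. Its absolute value is less than 1, because both coefficients are at most $y^2$. So it is zero, which means that $\delta_\tau/n_\tau=\delta_\sigma/n_\sigma$.

Any two entries of a row are joined by a sequence of such exchanges within that row, and the same holds for columns. Thus $\delta_\sigma/n_\sigma$ is constant on each clean row and on each clean column. Every clean row meets a fixed clean column. Consequently there is a single real number $\beta$, with $|\beta|<1/2$, such that
$$\delta_\sigma=\beta n_\sigma\qquad\text{for every }\sigma\text{ in a clean row}.$$
For all these $\sigma$ we have $n_\sigma(\alpha-\beta)\in\mathbb Z$.

Let $\ell$ be any prime. By (3), there is a clean row $X$ with $\ell\nmid n(X)$, and there is a column $Y$ with $\ell\nmid n(Y)$. So the integers $n_\sigma$ in the clean rows have greatest common divisor 1. It follows that $\alpha-\beta\in\mathbb Z$. Since $|\alpha-\beta|<1$, we get $\alpha=\beta$.

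Summing over the clean rows and using (4), we obtain
$$E(\alpha)\ge\frac L2\cdot4^{-r}M^2\alpha_0^2=\frac{L^{1/3}}{72\cdot4^r}\geq\frac{(3/2)^r}{72}\ge\frac{y^3}{72}.$$
The last two inequalities use $256^{1/3}>6$ and $8\log(3/2)>3$. ∎

### Step 4. Solving the subset-sum problem

Form $\mathcal R$ at random by including each member of $\mathcal P$ independently with probability $\theta$. Put
$$\phi(t)=(1-\theta)e^{-2\pi i\theta t}+\theta e^{2\pi i(1-\theta)t},\qquad\Phi(\alpha)=\prod_{\sigma\in\mathcal P}\phi(n_\sigma\alpha).$$
By (5), $\Phi(\alpha)$ is the expectation of $\exp\bigl(2\pi i\alpha(\sum_{\sigma\in\mathcal R}n_\sigma-T)\bigr)$. Since $T$ is an integer, the probability of (6) equals
$$\int_{-1/2}^{1/2}\operatorname{Re}\Phi(\alpha)\,d\alpha.\tag7$$

We have $|\phi(t)|^2=1-4\theta(1-\theta)\sin^2\pi t$. Also $0.36\le4\theta(1-\theta)\le1$ and $|\sin\pi t|\geq2\|t\|$. Therefore
$$1-\pi^2t^2\le|\phi(t)|\le e^{-\|t\|^2/2}.\tag8$$

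*The range $\alpha_0\le|\alpha|\le1/2$.* By (8), Lemma 9 and $y\geq300$,
$$|\Phi(\alpha)|\le e^{-y^3/144}\le e^{-2y^2}.$$
So this range contributes at least $-e^{-2y^2}$ to (7).

*The range $|\alpha|\le\alpha_0$.* For $|t|\le1/6$ we have $\operatorname{Re}\phi(t)\ge1/2$. In
$$\operatorname{Im}\phi(t)=-(1-\theta)\sin(2\pi\theta t)+\theta\sin(2\pi(1-\theta)t)$$
the linear terms cancel. The inequality $|\sin s-s|\le|s|^3/6$ then gives $|\operatorname{Im}\phi(t)|\le(2\pi|t|)^3/6$. Hence
$$|\arg\phi(t)|\le\frac{(2\pi|t|)^3}{3}\qquad(|t|\le1/6).$$

When $|\alpha|\le\alpha_0$, we have $|n_\sigma\alpha|\le1/(6L^{1/3})$ for every $\sigma$. The absolute values of the arguments of the $L$ factors of $\Phi(\alpha)$ therefore add up to at most $(\pi/3)^3/3<\pi/3$. Thus
$$\operatorname{Re}\Phi(\alpha)\ge\tfrac12|\Phi(\alpha)|\geq0\qquad(|\alpha|\le\alpha_0).$$
On the smaller interval $|\alpha|\le1/(6ML)$, inequality (8) gives
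$$|\Phi(\alpha)|\ge\Bigl(1-\frac{\pi^2}{36L^2}\Bigr)^L\geq1-\frac{\pi^2}{36L}\ge\frac12.$$
So the range $|\alpha|\le\alpha_0$ contributes at least $1/(12ML)$ to (7).

Finally, $12ML\le12(2y)^k\le12(2y)^y<e^{y^2}$. The probability (7) is therefore at least $e^{-y^2}-e^{-2y^2}>0$.

Hence some $\mathcal R$ satisfies (6). For this $\mathcal R$ we have $Z(\Delta_0\setminus\mathcal R)=0$, and Proposition 6 shows that $\mathcal F_N$ has a zero principal minor. ∎

## 6. Remaining questions

The number $2310$ is the smallest integer with five distinct prime factors, but we do not claim that it is the smallest counterexample. Our results leave open the case of at most four prime factors, and in particular the case $N=pq$. They also leave open the question from [2, 3] of when some column permutation of $\mathcal F_N$ has no zero principal minor.
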